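\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Five Queues Suffice for Bipartite Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a queue layout, the vertices of a graph are placed on a line and the edges
are divided into queues, none of which contains two nested edges.
F\"orster et al.\ [WADS 2023] placed the maximum queue number of bipartite
planar graphs between $3$ and $28$. The best upper bounds to date are $22$ for
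bipartite planar graphs and $33$ for all planar graphs [Pupyrev, 2026]. We
lower them to $5$ and $10$, respectively. Instead of the product structure
theorem, on which the earlier bounds rest, we use a direct decomposition of a
planar graph into weakly leveled planar pieces. The same decomposition reduces
the upper bound on the track number of planar graphs from $225$ to $90$.
\end{abstract}

\section{Introduction}

Queue layouts go back to Heath and Rosenberg~\cite{HR92}. Given a linear order
$\prec$ of the vertices of a graph, two edges $(v,w)$ and $(x,y)$ \emph{nest}
if $v\prec x\prec y\prec w$, and a \emph{queue} is a set of edges of which no
two nest. The \emph{queue number} of the graph is the least $q$ such that, for
some order, the edges can be partitioned into $q$ queues.

Heath, Leighton and Rosenberg~\cite{HLR92} conjectured in 1992 that a constant
number of queues is enough for every planar graph. Dujmovi\'c, Joret, Micek,
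Morin, Ueckerdt and Wood~\cite{DJMMUW20} confirmed this with the constant $49$.
They partition a planar graph into tripods, which meet every BFS layer in at
most three vertices, so that the quotient is a subgraph of a planar $3$-tree.
Then they lift the $5$-queue layout of planar $3$-trees due to Alam et
al.~\cite{ABGKP20}. Later work has refined this product structure approach.
Bekos, Gronemann and Raftopoulou~\cite{BGR23} stated a bound of $42$, and
F\"orster, Kaufmann, Merker, Pupyrev and Raftopoulou~\cite{FKMPR23} adapted
their analysis to obtain $28$ for bipartite planar graphs. A preprint of
F\"orster~\cite{For24} states the bounds $38$ and $25$ for the two classes.
Recently, Pupyrev found a gap in the argument of~\cite{BGR23}, see~\cite{PupGap},
and gave a new ordering of the tripods that needs $33$ queues for planar graphs
and $22$ for bipartite planar graphs~\cite{Pup26}. To our knowledge these are
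the current records. The best lower bounds are far smaller: $4$ for planar
graphs~\cite{ABGKP20} and $3$ for bipartite planar graphs~\cite{FKMPR23}.

\paragraph{Results.}
Our main theorem brings the upper bound for bipartite planar graphs to within
two of the lower bound.

\begin{theorem}\label{thm:bipartite}
Every bipartite planar graph has a $5$-queue layout.
\end{theorem}

Five queues were previously known to suffice for $2$-degenerate
quadrangulations, while for stacked quadrangulations the bound was
$21$~\cite{FKMPR23}. Theorem~\ref{thm:bipartite} covers both classes. We do not
determine the optimal constant, which is now known to be $3$, $4$ or $5$.

Bipartiteness enters the proof only through the absence of edges inside a BFS
layer. Such edges cost five more queues.

\begin{theorem}\label{thm:planar}
Every planar graph has a $10$-queue layout.
\end{theorem}

The construction also applies to track layouts, where the best upper bound for
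planar graphs has been $225$~\cite{Pup20}; see also~\cite{BDHK26}.

\begin{theorem}\label{thm:track}
The track number is at most $90$ for planar graphs and at most $28$ for
bipartite planar graphs.
\end{theorem}

The proofs use no earlier bound on queue numbers, only classical facts on
planar $st$-graphs. Several ideas are nevertheless borrowed. We list the
vertices one BFS layer at a time, as in~\cite{DJMMUW20}, and the saving that
this gives for bipartite graphs was pointed out in~\cite{FKMPR23}. Classifying
the vertices of a region by the part of its boundary to which they descend is
the starting point of the decompositions in~\cite{PS21,DJMMUW20}. Ordering the
pieces of a graph by the faces or cliques to which they attach comes from
layouts based on tree-partitions~\cite{DMW05,Wie17,ABGKP20}. The closest of
these is the layout of $2$-degenerate quadrangulations in~\cite{FKMPR23}, whose
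pieces are leveled planar. What is new here is the way a region is split. We
do not remove three paths. We take a whole edge cut and remove the downward
closures of its ends on both sides. These two pieces can be arbitrarily wide,
but the cut orders them compatibly, and everything that remains attaches to a
piece in at most two vertices per layer.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation and recalls planar $st$-graphs.
Section~\ref{sec:structure} develops the decomposition.
Theorems~\ref{thm:bipartite} and~\ref{thm:planar} are proved in
Section~\ref{sec:queues}, and Theorem~\ref{thm:track} in
Section~\ref{sec:tracks}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Layouts of different components can be concatenated. Hence we fix a connected
simple planar graph $G$ with at least two vertices, and a root $r\in V(G)$. For
$X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ that
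have a neighbor in $X$ in the graph $G$.

\paragraph{Layers and sheets.}
Let $h(v)$ be the distance from $r$ to $v$ in $G$. The sets
$V_i=\{v : h(v)=i\}$ are the \emph{layers}. An edge is \emph{intra-layer} if
its ends lie in one layer, and \emph{inter-layer} otherwise. If $(u,v)$ is an
edge with $h(v)=h(u)+1$, then $u$ is a \emph{lower neighbor} of $v$. A path is
\emph{ascending} if each vertex but the last is a lower neighbor of the next.
A single vertex counts as an ascending path.

A \emph{layer order} of a set $S\subseteq V(G)$ consists of a linear order
$\prec$ on each set $S\cap V_i$. A sequence of vertices of $S$, possibly with
repetitions, is \emph{sorted} if $u\preceq u'$ holds whenever $u$ occurs before
$u'$ and $h(u)=h(u')$. A \emph{sheet} is a possibly empty set $S$ with a layer
order such that
\begin{enumerate}[label=(\roman*),nosep]
\item if $(u,v)$ and $(u',v')$ are edges of $G[S]$ with $u,u'\in V_i$,
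      $v,v'\in V_{i+1}$ and $u\prec u'$, then $v\preceq v'$, and
\item every intra-layer edge of $G[S]$ joins two consecutive vertices of some
      $S\cap V_i$.
\end{enumerate}
Thus a sheet induces a weakly leveled planar graph~\cite{BDDEW19}, and a
leveled planar graph~\cite{HR92} if $G$ is bipartite.

\paragraph{Monotone edge sets.}
Let $\prec$ be a linear order of $V(G)$. A set of oriented edges is
\emph{monotone} if $u\prec u'$ implies $v\preceq v'$ for all of its edges
$(u,v)$ and $(u',v')$. The orientations need not agree with $\prec$.
\emph{Every monotone set is a queue.} Indeed, take two of its edges with four
distinct ends, named so that $u\prec u'$ and hence $v\prec v'$. The first of
the four ends is $u$ or $v$, and the last is $u'$ or $v'$. So the edges do not
nest.

\paragraph{Embedded multigraphs.}
Auxiliary graphs may have parallel edges but no loops. They are \emph{embedded}
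without crossings in the sphere. The \emph{rotation} at a vertex is the cyclic
order of its edges. To \emph{contract} a connected vertex set, we contract a
spanning tree of it and delete the resulting loops. All other edges keep their
names. A contraction preserves the rotations at the vertices outside the set.
It also preserves the cyclic order of the surviving edges of each single vertex
in the set.

\subsection{Planar \texorpdfstring{$st$}{st}-Graphs}

A \emph{plane $st$-graph} is an acyclic directed multigraph, drawn in the plane
without crossings, that has a unique source $s$ and a unique sink $t$, both on
the outer face. The following properties are classical. (The case of parallel
edges follows by subdividing them.)

\begin{claim}[\cite{RT86,TT86}; see also Chapter~4 of~\cite{DETT99}]
\label{cl:st}
Every plane $st$-graph satisfies the following.
\begin{enumerate}[label=(\roman*),nosep]
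\item Each inner face is bounded by two directed paths, its \emph{left side}
      and \emph{right side}, that share exactly their first and last vertices.
      The outer face is bounded by two directed paths from $s$ to $t$, the
      \emph{left boundary} and the \emph{right boundary}.
\item The incoming edges of each vertex are consecutive in its rotation.
\item Let $f_0$ and $f_{m+1}$ stand for the outer face on the left and on the
      right, where $m$ is the number of inner faces. The inner faces can be
      numbered $f_1,\dots,f_m$ so that, for every edge, the face on its left
      has a smaller index than the face on its right.
\end{enumerate}
\end{claim}

We use these properties in the form of a sweep from left to right.

\begin{lemma}\label{lem:sweep}
In the setting of Claim~\ref{cl:st}, there are directed paths $P_0,\dots,P_m$
from $s$ to $t$ such that
\begin{enumerate}[label=(\alph*),nosep]
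\item the left side of $f_j$ lies on $P_{j-1}$ and its right side lies on
      $P_j$, for $1\leq j\leq m$;
\item every edge lies on some $P_j$, and for every vertex $v$ the indices $j$
      with $v\in P_j$ form an interval;
\item the last edges of $P_0,\dots,P_m$ run through the edges at $t$ from left
      to right, possibly with repetitions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_j$ consist of the edges whose left face has index at most $j$ and whose
right face has index greater than $j$. Every edge belongs to some $P_j$, and
$P_0$ is the left boundary. The left side of $f_j$ is contained in $P_{j-1}$,
and replacing it by the right side of $f_j$ gives $P_j$. By induction and
acyclicity, every $P_j$ is a directed path from $s$ to $t$. By
Claim~\ref{cl:st}(ii), a vertex $v\neq s,t$ is an internal vertex of exactly
one path among $P_0$ and the right sides of $f_1,\dots,f_m$. So $v$ enters the
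sweep only once, which gives~(b). The last edge of the path changes only when
the sides of $f_j$ end at $t$, and then it is replaced by the next edge in the
rotation at $t$. This gives~(c).
\end{proof}

\section{Structure of Planar Graphs}\label{sec:structure}

We shall partition $V(G)$ into sheets recursively. A subproblem is a vertex set
$K$ with two kinds of neighbors: a set $A$ in the sheet that was removed last,
and possibly some vertices in an older sheet. We represent the two kinds by
single vertices $a$ and $c$.

\begin{definition}\label{def:frame}
Let $K\subseteq V(G)\setminus\{r\}$ be nonempty, and let $A\subseteq N(K)$ be a
set with a layer order. A \emph{frame} for $(K,A)$ is an embedded multigraph
$H$ on the vertices of $K$ and two further vertices $a,c$, such that
$H[K]=G[K]$ and the following hold.
\begin{enumerate}[label=F.\arabic*,nosep]
\item\label{F1} The edges of $H$ between $a$ and $K$ are the edges of $G$
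      between $A$ and $K$, with their ends in $A$ replaced by $a$.
\item\label{F2} Every vertex of $K$ that has a neighbor in $N(K)\setminus A$ is
      adjacent to $c$.
\item\label{F3} Exactly one edge $e_0$ joins $a$ and $c$. If the rotation at
      $a$ is read from $e_0$ in a suitable direction, then the ends in $A$ of
      the other edges form a sorted sequence.
\end{enumerate}
\end{definition}

Note that $c$ may have more neighbors than~\ref{F2} requires. The next
definition collects what we need to know after a sheet has been removed.

\begin{definition}\label{def:good}
Let $S\subseteq X\subseteq V(G)\setminus\{r\}$, where $S$ is a sheet. Let
$K_1,\dots,K_p$ ($p\geq0$) be a partition of $X\setminus S$ into nonempty sets
with no edge of $G$ between two of them, and put $A_k=N(K_k)\cap S$. This
ordered partition is \emph{good} if the following hold for all $k$.
\begin{enumerate}[label=G.\arabic*,nosep]
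\item\label{G1} $A_k$ has at most two vertices in each layer $V_i$. If it has
      two, they are consecutive in $S\cap V_i$.
\item\label{G2} If $k<k'$, $u\in A_k$, $u'\in A_{k'}$ and $h(u)=h(u')$, then
      $u\preceq u'$.
\item\label{G3} No vertex of $K_k$ is a lower neighbor of a vertex of $A_k$.
\item\label{G4} $(K_k,A_k)$ has a frame, where $A_k$ inherits the layer order
      of $S$.
\end{enumerate}
\end{definition}

We first show how to extract one sheet.

\begin{lemma}\label{lem:sheet}
Let $X\subseteq V(G)\setminus\{r\}$, and let $J$ be an embedded multigraph on
the vertices of $X$ and two further vertices $s,t$, with $J[X]=G[X]$. Let
$e_0,e_1,\dots,e_q$ be the rotation at $t$, read in either direction, where
$e_0$ joins $s$ and $t$. Suppose that
\begin{enumerate}[label=(\roman*),nosep]
\item every vertex of $X$ with a neighbor in $N(X)$ is adjacent in $J$ to $s$
      or to $t$, and
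\item every vertex of $X$ is the last vertex of an ascending path in $G[X]$
      that starts at a neighbor of $s$.
\end{enumerate}
Let $S$ be the set of vertices of $X$ from which an ascending path in $G[X]$
leads to a neighbor of $t$. Then $S$ has a layer order such that $S$ is a
sheet, the ends in $X$ of $e_1,\dots,e_q$ form a sorted sequence in $S$, and
$X\setminus S$ has a good partition.
\end{lemma}

\begin{proof}
The set $S$ contains every neighbor of $t$ in $X$. It also contains every lower
neighbor in $X$ of each of its vertices.

Add to $J$ a parallel copy $e_0'$ of $e_0$ so that the two edges bound an empty
face and the rotation at $t$ reads $e_0,e_1,\dots,e_q,e_0'$. Make this face the
outer face. Let $\Gamma$ be obtained from $J[S\cup\{s,t\}]$ by deleting the
intra-layer edges of $G[S]$. Direct the edges at $s$ away from $s$, the edges
at $t$ towards $t$, and all other edges towards the higher layer. Then $\Gamma$
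is acyclic. Every vertex of $S$ has an outgoing edge, by the definition of $S$.
It also has an incoming edge, because the path given by~(ii) lies in $S$. Hence
$\Gamma$ is a plane $st$-graph. After a reflection if necessary, its left
boundary is $e_0$ and its right boundary is $e_0'$. Let $f_1,\dots,f_m$ and
$P_0,\dots,P_m$ be as in Lemma~\ref{lem:sweep}.

\smallskip\noindent\emph{The layer order.}
A directed path in $\Gamma$ contains at most one vertex of each set
$S\cap V_i$. So the index intervals of Lemma~\ref{lem:sweep}(b) are pairwise
disjoint for the vertices of $S\cap V_i$, and we order these vertices as their
intervals are ordered. For $u,u'\in S\cap V_i$ this gives
\begin{equation}\label{eq:order}
u\in P_j,\quad u'\in P_{j'},\quad j\leq j'
\qquad\Longrightarrow\qquad u\preceq u'.
\end{equation}
By Lemma~\ref{lem:sweep}(a), the boundary of $f_j$ has at most two vertices in
$S\cap V_i$. If it has two, then one lies on the left side and thus on
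$P_{j-1}$, and the other lies on the right side and thus on $P_j$.
By~\eqref{eq:order} they are consecutive in $S\cap V_i$, with the one on the
left side first.

Let $(u,v)$ and $(u',v')$ be edges from $S\cap V_i$ to $S\cap V_{i+1}$, lying
on $P_j$ and $P_{j'}$. If $u\prec u'$, then~\eqref{eq:order} gives $j<j'$ and
hence $v\preceq v'$. An intra-layer edge of $G[S]$ is drawn in an inner face of
$\Gamma$, so its ends are consecutive. Thus $S$ is a sheet. The ends in $X$ of
$e_1,\dots,e_q$ are sorted by Lemma~\ref{lem:sweep}(c) and~\eqref{eq:order}.

\smallskip\noindent\emph{The partition.}
Every vertex of $X\setminus S$ lies in an inner face of $\Gamma$. Group these
vertices by their faces, and order the nonempty groups by the indices of the
faces. No edge joins two groups. Let $K$ be the group in $f_j$, and let
$A=N(K)\cap S$. Then $A$ lies on the boundary of $f_j$, which gives~\ref{G1}.
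Since $A$ is contained in $P_{j-1}\cup P_j$, property~\ref{G2} follows
from~\eqref{eq:order}. Property~\ref{G3} was noted at the start of the proof.

It remains to construct a frame for $(K,A)$. Take the subgraph of $J$ formed by
the boundary cycle $B$ of $f_j$, the vertices of $K$, and the edges incident
with $K$. If $s\in B$, then both sides of $f_j$ start at $s$, and we put $c=s$.
Otherwise we subdivide the first edge of the left side by a new vertex $c$. In
both cases $Q=B-c$ is a path that goes up the left side and then down the right
side. Contract $Q$ to a vertex $a$. Delete one of the two edges between $a$ and
$c$, and let the other be the distinguished edge of the frame.

No vertex of $K$ is adjacent to $t$, so~\ref{F1} holds. A vertex of $K$ with a
neighbor in $N(K)\setminus A$ has a neighbor in $N(X)$. By~(i) it is adjacent
to $s$, which forces $s\in B$ and $c=s$. This proves~\ref{F2}. Finally, all
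edges between $K$ and $Q$ are drawn inside $f_j$. Starting from the
distinguished edge, they therefore occur around $a$ in the order of their ends
along $Q$. Of two vertices of $Q$ in one layer, the one on the left side comes
first both on $Q$ and in the layer order. This proves~\ref{F3}.
\end{proof}

The recursive step applies Lemma~\ref{lem:sheet} to both sides of one cut.

\begin{lemma}\label{lem:split}
Suppose that $(K,A)$ has a frame. Then $K$ is the disjoint union of sets $D$
and $U$, and there are sheets $Y\subseteq D$ and $Z\subseteq U$ with
$Y\neq\emptyset$, such that $D\setminus Y$ and $U\setminus Z$ have good
partitions (with respect to $Y$ and $Z$) and the following hold.
\begin{enumerate}[label=S.\arabic*,nosep]
\item\label{S1} Every edge of $G$ between $D$ and $U\cup A$ joins $Y$ to
      $Z\cup A$.
\item\label{S2} $N(U)\subseteq Y\cup A$.
\item\label{S3} No vertex of $Y$ is a lower neighbor of a vertex of $Z$.
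\item\label{S4} Let $(u,v)$ and $(u',v')$ be edges of $G$ with $v,v'\in Y$,
      where $u,u'$ are both in $Z$ or both in $A$. If $h(u)=h(u')$,
      $h(v)=h(v')$ and $u\prec u'$, then $v\preceq v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the frame. For $v\in K$, take a shortest path from $r$ to $v$ in
$G$, and let $R_v$ be its longest final segment within $K$. The path $R_v$ is
ascending. As $r\notin K$, its first vertex has a neighbor in $N(K)$, and is
therefore adjacent in $H$ to $a$ or $c$. In particular, $H$ is connected. Since
$K\neq\emptyset$ and $e_0$ is the only edge between $a$ and $c$, a face
incident with $e_0$ is also incident with some vertex $x\in K$. Inside this
face we add to $H$ two auxiliary edges $(x,a)$ and $(x,c)$. Their only purpose
is to make $Y$ nonempty.

\smallskip\noindent\emph{The cut.}
Let $D$ be the set of vertices that can be reached from a neighbor of $c$ in
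$K$ by an ascending path in $G[K]$, and let $U=K\setminus D$. Each of these
paths lies in $D$, so $H[D\cup\{c\}]$ is connected. If $v\in U$, then $R_v$
contains no vertex of $D$. Thus $R_v$ lies in $U$ and starts at a neighbor of
$a$. So $H[U\cup\{a\}]$ is connected as well.

Let $J_Y$ be obtained from $H$ by contracting $U\cup\{a\}$ to a vertex $t_Y$.
Let $J_Z$ be obtained from $H$ by contracting $D\cup\{c\}$ to a vertex $t_Z$.
The edges at $t_Y$ and the edges at $t_Z$ are the same, namely the edges of the
cut between $D\cup\{c\}$ and $U\cup\{a\}$. One of them is $e_0$. Performing
both contractions leaves two vertices joined by parallel edges, so the
rotations at $t_Y$ and $t_Z$ are reverses of each other. Hence one list
$e_0,e_1,\dots,e_q$ of the cut edges is, up to direction, the rotation at both
vertices. The cut edges at $a$ keep their cyclic order when $U\cup\{a\}$ is
contracted. By~\ref{F3}, we can therefore choose the direction of the list so
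that the ends in $A$ of those $e_j$ that represent edges of $G$ between $A$ and
$D$ form a sorted sequence.

\smallskip\noindent\emph{The two sheets.}
Apply Lemma~\ref{lem:sheet} twice, both times with this list:
\[
(X,J,s,t)=(D,J_Y,c,t_Y)\qquad\text{and}\qquad (X,J,s,t)=(U,J_Z,a,t_Z).
\]
Hypothesis~(i) follows from~\ref{F1} and~\ref{F2}, and hypothesis~(ii) was
verified above. We obtain sheets $Y\subseteq D$ and $Z\subseteq U$ and the two
good partitions. Every end of a cut edge that lies in $D$ belongs to $Y$, and
every end that lies in $U$ belongs to $Z$. This proves~\ref{S1}. It also shows
that $x\in Y$, because $x\in D$ and $(x,a)$ is a cut edge. No vertex of $U$ is
adjacent to $c$, so~\ref{S2} follows from~\ref{F2} and~\ref{S1}. A vertex of
$K$ with a lower neighbor in $D$ lies in $D$, which gives~\ref{S3}.

Along the list $e_1,\dots,e_q$, the ends in $Y$ are sorted, the ends in $Z$ are
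sorted, and the ends in $A$ are sorted. In the situation of~\ref{S4}, the
relation $u\prec u'$ thus implies that $(u,v)$ comes before $(u',v')$ in the
list. Hence $v\preceq v'$.
\end{proof}

\paragraph{The decomposition.}
We now define sheets and \emph{regions} recursively. Every region $K$ has a
\emph{parent sheet} $S(K)$, and we write $A(K)=N(K)\cap S(K)$. A region may
also have an \emph{anchor} $K^*$, which is a region properly containing it.

The first sheet is $\{r\}$. The first region is $V(G)\setminus\{r\}$; its
parent sheet is $\{r\}$ and it has no anchor. A frame for it is obtained from
an embedding of $G$ by putting $a=r$ and attaching a new leaf $c$ to $a$. Given
a region $K$, we apply Lemma~\ref{lem:split} to $(K,A(K))$. This creates two
sheets $Y(K)=Y$ and $Z(K)=Z$, and the following new regions.
\begin{itemize}[nosep]
\item Each part of the good partition of $D\setminus Y$ is a region with parent
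      sheet $Y(K)$. Its anchor is $K^*$; it has no anchor if $K$ has none.
\item Each part of the good partition of $U\setminus Z$ is a region with parent
      sheet $Z(K)$ and anchor $K$.
\end{itemize}
The new regions have frames by~\ref{G4}, and they are smaller than $K$ because
$Y(K)\neq\emptyset$. So the recursion ends, and the sheets partition $V(G)$. We
keep $Z(K)$ as a separate sheet even when it is empty. The regions with a
common parent sheet are ordered by their good partition. Properties
\ref{G1}--\ref{G4} hold for all regions, trivially so for the first one.

\begin{lemma}\label{lem:neighbors}
Every region $K$ satisfies $N(K)\subseteq A(K)\cup A(K^*)$, where $A(K^*)$ is
read as $\emptyset$ if $K$ has no anchor.
\end{lemma}

\begin{proof}
This is clear for the first region. Suppose it holds for $K$, and let $K'$ be
created when $K$ is split. If $K'\subseteq D\setminus Y$, then by~\ref{S1} it
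has no neighbor in $U\cup A(K)$. So $N(K')\subseteq Y(K)\cup A(K^*)$. If
$K'\subseteq U\setminus Z$, then by~\ref{S1} it has no neighbor in $D$.
So~\ref{S2} gives $N(K')\subseteq Z(K)\cup A(K)$. In both cases this is the
assertion for $K'$.
\end{proof}

The \emph{block} of a region $K$ consists of the sheet $Z(K)$ and all sheets
$Y(K')$ for which $K'$ has anchor $K$. All these sheets are subsets of $K$. By
construction, a region has anchor $K$ if and only if its parent sheet is in the
block of $K$.

\section{Queue Layouts}\label{sec:queues}

We first order the sheets and regions, then the vertices, and finally we sort
the edges into five types.

\begin{lemma}\label{lem:list}
There are linear orders $<$ of the sheets and of the regions such that, for all
regions $K<K'$,
\begin{enumerate}[label=O.\arabic*,nosep]
\item\label{O1} either $S(K)<S(K')$, or $S(K)=S(K')$ and $K$ precedes $K'$ in
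      their good partition;
\item\label{O2} $Y(K)<Y(K')$;
\item\label{O3} every sheet in the block of $K$ precedes every sheet in the
      block of $K'$; in particular, $Z(K)<Z(K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a list of sheets and a list of regions. Whenever a sheet $S$ is
appended to the first list, the regions with parent sheet $S$ are appended to
the second list in their given order. This ensures~\ref{O1}. We begin by
appending $\{r\}$, and then repeat the following step as long as possible.
\begin{quote}
If there is a listed region $K$ for which $Y(K)$ is not yet listed, append
$Y(K)$ for the first such $K$. Otherwise append $Z(K)$ for the first listed
region $K$ for which $Z(K)$ is not yet listed.
\end{quote}
In the end all sheets and regions are listed. The list of regions grows only at
its end. Hence the sheets $Y(K)$ are appended in the order of their regions,
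and so are the sheets $Z(K)$. This gives~\ref{O2}.

Just before a sheet $Z(K)$ is appended, $Y(K')$ is listed for every listed
region $K'$. So the steps that follow append $Y(K')$ for the regions $K'$ with
parent sheet $Z(K)$, then for the regions whose parent sheets have just been
appended, and so on. No other sheet is appended until these regions are
exhausted, and they are exactly the regions with anchor $K$. Thus the block of
$K$ is an interval of the list that starts with $Z(K)$, and~\ref{O3} follows.
\end{proof}

\paragraph{Vertex order.}
Let $\prec$ order $V(G)$ first by layer, then, within a layer, by the order of
the sheets, and then, within a sheet, by its layer order. From~\ref{O1}
and~\ref{G2} we get
\begin{equation}\label{eq:regions}
K<K',\quad u\in A(K),\quad u'\in A(K'),\quad h(u)=h(u')
\qquad\Longrightarrow\qquad u\preceq u'.
\end{equation}

\paragraph{Edge types.}
We distinguish five types of oriented edges $(u,v)$. In the last four, $K$ is
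some region, which we call the region of the edge.
\begin{enumerate}[label=E.\arabic*,nosep]
\item\label{E1} $u$ and $v$ lie in the same sheet, and $u\prec v$.
\item\label{E2} $u\in Z(K)$ and $v\in Y(K)$.
\item\label{E3} $u\in A(K)$ and $v\in Y(K)$.
\item\label{E4} $u$ is the first vertex of $A(K)$ in its layer, and $v$ lies in
      a sheet of the block of $K$.
\item\label{E5} $u$ is the second vertex of $A(K)$ in its layer, and $v$ lies
      in a sheet of the block of $K$.
\end{enumerate}
The \emph{span} of an oriented edge $(u,v)$ is $h(v)-h(u)$.

\begin{lemma}\label{lem:types}
Every edge of $G$ can be oriented so that it has one of the types
\ref{E1}--\ref{E5}. Every edge of one of these types has span $0$ or $1$.
\end{lemma}

\begin{proof}
For $v\neq r$, let $K_v$ be the region with $v\in Y(K_v)\cup Z(K_v)$. Any two
regions are disjoint or comparable by inclusion, and $K_v$ is the smallest
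region containing $v$. Consider an edge with ends $u$ and $v$. If $u,v\neq r$
and $K_u=K_v$, then the edge can be oriented to have type~\ref{E1} or~\ref{E2}.
Otherwise we can name the ends so that $v\neq r$ and $u\notin K_v$. Put
$K=K_v$, so that $u\in N(K)$.

If $v\in Z(K)$, then $u\in A(K)$ by~\ref{S2}, and $v$ lies in the block of $K$.
If $v\in Y(K)$, then by Lemma~\ref{lem:neighbors} either $u\in A(K)$, which is
type~\ref{E3}, or $u\in A(K^*)$, in which case $v$ lies in the block of $K^*$.
By~\ref{G1}, an edge from $A(K)$ to the block of $K$, for any region $K$, has
type~\ref{E4} or~\ref{E5}. This proves the first statement.

The ends of an edge lie in equal or adjacent layers, so we only need to exclude
span $-1$. For type~\ref{E1} this follows from $u\prec v$, and for
type~\ref{E2} from~\ref{S3}. For the other types we have $u\in A(K)$ and
$v\in K$, so it follows from~\ref{G3}.
\end{proof}

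We fix such an orientation, a type and, where applicable, a region for each
edge.

\begin{lemma}\label{lem:monotone}
Let $(u,v)$ and $(u',v')$ be edges of equal span with $u\prec u'$. If they have
the same type, then $v\preceq v'$. The same conclusion holds if one has
type~\ref{E4} and the other type~\ref{E5}, unless $u$ and $u'$ are consecutive
vertices of one sheet in one layer.
\end{lemma}

\begin{proof}
If $h(u)<h(u')$, then $h(v)<h(v')$ and we are done. So assume that $h(u)=h(u')$
and $h(v)=h(v')$. For types \ref{E2}--\ref{E5}, let $K$ and $K'$ be the regions
of the two edges.

\emph{Type~\ref{E1}.} If the edges lie in different sheets, then the sheet of
$u$ and $v$ precedes that of $u'$ and $v'$, and so $v\prec v'$. If they lie in
the same sheet, then $v\preceq v'$ by the definition of a sheet: use~(i) for
span $1$ and~(ii) for span $0$.

\emph{Type~\ref{E2}.} If $K=K'$, apply~\ref{S4}. Otherwise $u\prec u'$ gives
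$Z(K)<Z(K')$. Then $K<K'$ by~\ref{O3}, and $v\prec v'$ by~\ref{O2}.

\emph{Type~\ref{E3}.} If $K=K'$, apply~\ref{S4}. Otherwise $K<K'$
by~\eqref{eq:regions}, and $v\prec v'$ by~\ref{O2}.

\emph{Types~\ref{E4} and~\ref{E5}.} If $K=K'$, then $u$ and $u'$ are the first
and the second vertex of $A(K)$ in their layer. So the edges have different
types, and $u,u'$ are consecutive in $S(K)$ by~\ref{G1}. This is the excluded
case. If $K\neq K'$, then $K<K'$ by~\eqref{eq:regions}, and $v\prec v'$
by~\ref{O3}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bipartite} and~\ref{thm:planar}]
By Lemma~\ref{lem:types}, type and span partition the edges of $G$ into at most
ten classes. By Lemma~\ref{lem:monotone}, each class is monotone with respect
to $\prec$, and hence a queue. This proves Theorem~\ref{thm:planar}. If $G$ is
bipartite, then it has no intra-layer edge. So the five classes of span $0$ are
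empty, which proves Theorem~\ref{thm:bipartite}.
\end{proof}

\section{Track Layouts}\label{sec:tracks}

A \emph{track layout} partitions the vertices into linearly ordered independent
sets, called \emph{tracks}, so that no two edges $(u,v)$ and $(u',v')$
\emph{cross}. Here crossing means that $u$ precedes $u'$ on one track while
$v'$ precedes $v$ on another. The \emph{track number} is the least number of
tracks in such a layout. We color the vertices so that the colors of the ends
of an edge reveal its type and span. Reducing layer indices modulo a constant
for this purpose is the wrapping technique of~\cite{DPW04}.

\begin{proof}[Proof of Theorem~\ref{thm:track}]
We assign to each sheet $S$ an integer $g(S)$ and a color
$\kappa(S)\in\mathbb Z_5$. Both are $0$ for the sheet $\{r\}$. For a region
$K$, put
\[
g(Y(K))=g(S(K))\qquad\text{and}\qquad g(Z(K))=g(S(K))+1 .
\]
Choose $\kappa(Y(K))$ among $\kappa(S(K))+1$ and $\kappa(S(K))+2$ so that it
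differs from $\kappa(S(K^*))$ if $K$ has an anchor. Put
$\kappa(Z(K))=\kappa(Y(K))$. Then every sheet $S$ in the block of $K$ satisfies
$g(S)=g(S(K))+1$ and $\kappa(S)\neq\kappa(S(K))$. A vertex $v$ inherits the
values $g(v)$ and $\kappa(v)$ from its sheet $S$. Let $\pi(v)$ be the parity of
its position in $S\cap V_{h(v)}$. We place $v$ on the track
\[
\bigl(h(v)\bmod 3,\ g(v)\bmod 3,\ \kappa(v),\ \pi(v)\bigr)
\]
and order each track by $\prec$. There are $3\cdot3\cdot5\cdot2=90$ tracks.

For an oriented edge $(u,v)$, the pair
$\bigl(g(v)-g(u),\,\kappa(v)-\kappa(u)\bigr)\in\mathbb Z_3\times\mathbb Z_5$
takes the following values.
\begin{center}
\begin{tabular}{c|c|c|c}
\ref{E1} & \ref{E2} & \ref{E3} & \ref{E4} and \ref{E5}\\ \hline
$(0,0)$ & $(-1,0)$ & $(0,1)$ or $(0,2)$ & $(1,k)$ with $k\neq0$
\end{tabular}
\end{center}
The last three sets of values and their negatives are pairwise disjoint and do
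not contain $(0,0)$. The ends of an edge of type~\ref{E1} differ in
$h\bmod 3$ or in $\pi$. Hence the tracks are independent sets. Moreover, two
edges between the same two tracks have the same span, and they have the same
type if~\ref{E4} and~\ref{E5} are identified.

Suppose first that both edges have type~\ref{E1} and span $0$. Then each joins
two vertices that are consecutive in $\prec$, so they do not cross. In all
other cases their tails lie on the same track, by the table or by the value of
$h\bmod 3$. The tails then have equal $\pi$, so they are not consecutive
vertices of one sheet in one layer. By Lemma~\ref{lem:monotone}, the edges do
not cross.

If $G$ is bipartite, then all spans are $1$. Give each sheet a color
$\kappa'\in\mathbb Z_2$ such that $\kappa'(Y(K))\neq\kappa'(S(K))$ for all
regions $K$, and use the $7\cdot2\cdot2=28$ tracks
\[
\bigl((2h(v)+g(v))\bmod 7,\ \kappa'(v),\ \pi(v)\bigr).
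\]
Along an edge, the first coordinate increases by $1$ for type~\ref{E2}, by $2$
for types~\ref{E1} and~\ref{E3}, and by $3$ for types~\ref{E4} and~\ref{E5}.
The residues $0,\pm1,\pm2,\pm3$ are distinct modulo $7$, and $\kappa'$
distinguishes~\ref{E1} from~\ref{E3}. So the tracks are independent sets, and
Lemma~\ref{lem:monotone} excludes crossings as before.
\end{proof}

\section{Open Questions}

We close with the problems that our results leave open.
\begin{itemize}
\item Is the maximum queue number of bipartite planar graphs $3$, $4$ or $5$?
      We were unable either to save one of our five queues or to raise the
      lower bound of~\cite{FKMPR23}.
\item The maximum queue number of planar graphs lies between $4$ and $10$. Our
      layout spends five queues on the intra-layer edges, although every layer
      induces an outerplanar graph. Can this number be reduced without
      increasing the number of inter-layer queues?
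\item Some bipartite planar graphs have no layout with one stack and one
      queue~\cite{FKMPR23}. Do one stack and fewer than five queues always
      suffice?
\item Can the decomposition of Section~\ref{sec:structure} be computed in
      linear time?
\end{itemize}

\end{document}
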